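# A short proof that fast accumulation of negative eigenvalues forces absolutely continuous spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V$ be a bounded real function on $\mathbb R^d$. Safronov proved that if the negative spectra of $-\Delta+V$ and $-\Delta-V$ consist of eigenvalues with summable square roots, then both operators have absolutely continuous spectrum essentially supported on $[0,\infty)$. We give a short proof by applying the Poisson inequality to one scalar function built from the product of the two resolvents. The method also shows that the absolutely continuous parts of both operators are unitarily equivalent to $-\Delta$.

## 1. Results and background

Let $d\ge1$, let $V\in L^\infty(\mathbb R^d)$ be real, and let $H_\pm=-\Delta\pm V$ act in $L^2(\mathbb R^d)$. Put
$$K_\pm=\{\kappa>0:\ -\kappa^2\in\sigma(H_\pm)\}.$$
Our hypothesis is
$$\sum_{\kappa\in K_+}\kappa+\sum_{\kappa\in K_-}\kappa<\infty. \tag{H}$$
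It holds whenever the negative spectra consist of eigenvalues $\lambda_j^\pm$ with $\sum_j|\lambda_j^+|^{1/2}+\sum_j|\lambda_j^-|^{1/2}<\infty$. In (H), multiplicities are not counted.

We write $\mu'$ for the density of the absolutely continuous (a.c.) part of a measure $\mu$, and $\log_-p=\max\{-\log p,0\}$.

**Theorem 1.** *Assume (H). Let $f\in L^2(\mathbb R^d)$ be nonzero, nonnegative and compactly supported, and let $\mu_\pm$ be its spectral measure for $H_\pm$. Then*
$$\int_0^\infty\frac{\log_-\mu_\pm'(k^2)}{1+k^2}\,dk<\infty. \tag{1}$$
*In particular, $\mu_\pm'>0$ almost everywhere on $[0,\infty)$, and the a.c. spectrum of each of $H_+$ and $H_-$ is essentially supported on $[0,\infty)$.*

The measure $\mu_\pm$ is absolutely continuous with respect to any spectral measure of maximal type for $H_\pm$. The latter therefore also has positive density a.e. on $[0,\infty)$. So Theorem 1 contains the main theorem of Safronov's paper [S5, Theorem 2].

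### Earlier work

The idea of using $V$ and $-V$ together appears in Damanik–Killip [DK], who treated finitely many eigenvalues in one dimension. Damanik and Remling [DR] proved the one-dimensional theorem and showed that the exponent $1/2$ is optimal there. The discrete analogue is due to Killip and Simon [KS].

The higher-dimensional results are Safronov's. He treated operators without negative spectrum in [S1] and sketched the general case in [S2]. He returned to it in [S3], gave a proof for $d=3$ in [S4], and gave a detailed proof for all $d$ in [S5]. The proof in [S5] has four stages.

1. An inductive covering of $\mathbb R^d$ by spherical layers yields a representation $V=\tilde W+\operatorname{div}A+|A|^2$ with weighted integrability of $\tilde W$ and $|A|^2$.
2. A trace inequality for matrix Schrödinger operators, in the tradition of [LNS], is applied to an expansion in spherical harmonics.
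3. Several successive approximations are removed using eigenvalue bounds and the semicontinuity of entropy.
4. Scattering theory transfers the result from an exterior domain to $\mathbb R^d$.

I know of no earlier proof for general $d$ that avoids the representation of $V$ and the trace inequality.

### What is new

The proof in Section 2 uses none of these four stages. The potential is never decomposed or approximated, and all dimensions are treated at once.

The idea is the following. At a large negative energy, the product of the Green functions of $H_+$ and $H_-$ is at least the square of the free Green function, by the Cauchy–Schwarz inequality. Hypothesis (H) is the Blaschke condition for the poles of this product. The Poisson inequality then carries the lower bound from that one negative energy to the positive half-line.

The conclusion is also stronger than in [S5]. There the logarithmic integral is bounded on compact subintervals of $(0,\infty)$ for some vector $f$, whereas (1) is global and holds for an explicit class of vectors. Section 3, which is not needed for Theorem 1, adds the following.

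**Theorem 2.** *Under (H), the a.c. parts of $H_+$ and $H_-$ are unitarily equivalent to $-\Delta$. In particular, they have infinite multiplicity when $d\ge2$.*

Several ingredients have precedents. Obtaining a.c. spectrum from the subharmonicity of the logarithm of a Green-function amplitude is Denisov's method [D1]; see also the survey [D2]. Denisov and Kupin [DKu] combined it with Feynman–Kac formulas for nonnegative potentials. In one dimension, the geometric mean of positive solutions for $V$ and $-V$ appears in Riccati form in [DK, DR]. Lemma 2 below is a Combes–Thomas estimate [CT].

### Standard facts used

Besides the spectral theorem, the proof of Theorem 1 uses three textbook facts.

* **Feynman–Kac formula** [Si, §6]. Let $X$ be the Brownian motion generated by $\Delta$. For bounded real $V$, $f\in L^2$ and a.e. $x$,
$$(e^{-s(-\Delta+V)}f)(x)=\mathbb E_x\Big[e^{-\int_0^sV(X_\tau)d\tau}f(X_s)\Big].$$
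* **Fatou's theorem** [G, Ch. I]. Let $\mu$ be a finite positive measure on $\mathbb R$. For a.e. $E$, $\big|\operatorname{Im}\int(\lambda-\zeta)^{-1}d\mu(\lambda)\big|\to\pi\mu'(E)$ as $\zeta\to E$ nontangentially.
* **Poisson inequality** [G, Ch. II]. Let $F$ be analytic for $\operatorname{Re}z>0$ and bounded for $\operatorname{Re}z\ge\varepsilon>0$. Then for $a>0$,
$$\log|F(a+\varepsilon)|\le\int_{\mathbb R}\log|F(\varepsilon+ik)|\,d\omega(k),\qquad d\omega(k)=\frac{a\,dk}{\pi(a^2+k^2)}. \tag{2}$$

## 2. Proof of Theorem 1

Dilations preserve both (H) and (1), so we may assume that $f$ is supported in $\{|x|\le1\}$. We normalize $\|f\|=1$, where $\|\cdot\|$ is the $L^2$ norm. Fix
$$a=1+\|V\|_\infty ,$$
so that $a\ge 1$ and $a^2>\|V\|_\infty$. For $\operatorname{Re}z>0$ with $z\notin K_\pm$, let
$$u_\pm(z)=(H_\pm+z^2)^{-1}f .$$

### Step 1. A lower bound at negative energies

**Lemma 1.** *There is $c=c(d,a,f)>0$ such that, for all $t\in[a,a+1]$, we have $u_\pm(t)\ge0$ and*
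$$u_+(t,x)\,u_-(t,x)\ge c\,|x|^{1-d}e^{-2t|x|}\qquad\text{for a.e. }|x|\ge2 .$$

*Proof.* By the Feynman–Kac formula,
$$u_\pm(t,x)=\int_0^\infty e^{-t^2s}\,\mathbb E_x\Big[e^{\mp\int_0^sV(X_\tau)d\tau}f(X_s)\Big]ds\ \ge0 .$$
The two exponentials containing $V$ have product $1$. Hence the Cauchy–Schwarz inequality gives
$$u_+(t,x)\,u_-(t,x)\ge u_0(t,x)^2,\qquad u_0(t)=(-\Delta+t^2)^{-1}f .$$

Now $u_0(t,x)=\int G(|x-y|)f(y)\,dy$, where
$$G(r)=\int_0^\infty(4\pi s)^{-d/2}e^{-t^2s-r^2/(4s)}ds=e^{-tr}\int_0^\infty(4\pi s)^{-d/2}e^{-(2ts-r)^2/(4s)}ds .$$
For $r\ge1$, keep only those $s$ with $r\le2ts\le r+\sqrt r$. They form an interval of length $\sqrt r/(2t)$, on which $s\le r/t$ and $(2ts-r)^2/(4s)\le t/2$. Thus $G(r)\ge c'\,r^{(1-d)/2}e^{-tr}$ with $c'=c'(d,a)>0$. The lemma follows, because $1\le|x-y|\le|x|+1$ when $|x|\ge2$ and $|y|\le1$. ∎

### Step 2. An upper bound for large $\operatorname{Re}z$

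**Lemma 2.** *Let $\rho\ge0$ be a bounded Lipschitz function with $|\nabla\rho|\le1$ that vanishes on $\operatorname{supp}f$. Then*
$$\|z\,e^{z\rho}u_\pm(z)\|\le a\,e^{\sup\rho}\qquad\text{for }\operatorname{Re}z\ge a .$$

*Proof.* Put $t=\operatorname{Re}z$, $\theta=1-1/t\in[0,1)$, and $g=e^{\theta z\rho}u_\pm(z)\in H^1(\mathbb R^d)$. Multiply the equation $(H_\pm+z^2)(e^{-\theta z\rho}g)=f$ by $e^{\theta z\rho}\bar g$ and integrate by parts:
$$\int\big(|\nabla g|^2\pm V|g|^2\big)+2i\theta z\operatorname{Im}\int\bar g\,\nabla\rho\cdot\nabla g+z^2\int\big(1-\theta^2|\nabla\rho|^2\big)|g|^2=\int f\bar g .$$
Divide by $z$ and take real parts. The middle term drops out. Since $0<\operatorname{Re}(1/z)\le1/a$ and $t(1-\theta^2)\ge t(1-\theta)=1$, we get
$$\Big(1-\frac{\|V\|_\infty}{a}\Big)\|g\|^2\le\frac{\|g\|}{|z|}.$$
That is, $\|zg\|\le a$. Finally, $|e^{z\rho}u_\pm(z)|=e^{\rho}|g|$. ∎

### Step 3. Removing the poles

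By (H), the Blaschke products
$$B_\pm(z)=\prod_{\kappa\in K_\pm}\frac{z-\kappa}{z+\kappa}$$
converge absolutely and locally uniformly for $\operatorname{Re}z>0$. Every factor has modulus at most $1$ there. Every $\kappa\in K_\pm$ is less than $a$, so
$$B_\pm(t)\ge B_\pm(a)>0\qquad\text{for }t\ge a. \tag{3}$$
For $\varepsilon>0$ and $k\in\mathbb R$, define
$$v_\pm(z)=zB_\pm(z)\,u_\pm(z),\qquad p_\varepsilon^\pm(k)=\varepsilon\,\|v_\pm(\varepsilon+ik)\|^2 .$$

**Lemma 3.** *The function $v_\pm$ extends analytically to $\operatorname{Re}z>0$, with $\|v_\pm(z)\|\le1/\operatorname{Re}z$. With $\omega$ as in (2),*
$$\int p_\varepsilon^\pm\,d\omega\le1,\qquad\text{and}\qquad\limsup_{\varepsilon\downarrow0}p^\pm_\varepsilon(k)\le\frac\pi2\,|k|\,\mu'_\pm(k^2)\quad\text{for a.e. }k .$$

*Proof.* We omit the sign $\pm$. For $\lambda\in\sigma(H)$ and $b=\sqrt{\max\{\lambda,0\}}$, we claim that
$$\left|\frac{zB(z)}{z^2+\lambda}\right|^2\le\frac12\left(\frac1{|z+ib|^2}+\frac1{|z-ib|^2}\right). \tag{4}$$
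For $\lambda\ge0$, this follows from $|B|\le1$ and $\frac{z}{z^2+b^2}=\frac12\big(\frac1{z+ib}+\frac1{z-ib}\big)$. For $\lambda=-\kappa^2$, we have $|B(z)|\le|z-\kappa|/|z+\kappa|$, so the left side of (4) is at most $|z|^2/|z+\kappa|^4\le|z|^{-2}$.

Integrating (4) against the probability measure $\mu$ gives $\|v(z)\|\le1/\operatorname{Re}z$. The isolated singularities at the points of $K$ are therefore removable. Integrating also over the line $z=\varepsilon+ik$ gives $\int p_\varepsilon\,dk\le\pi$. Since $d\omega\le dk/\pi$, we obtain $\int p_\varepsilon\,d\omega\le1$.

Finally, for $z=\varepsilon+ik$ with $k\neq0$,
$$p_\varepsilon(k)\le\varepsilon|z|^2\int\frac{d\mu(\lambda)}{|\lambda+z^2|^2}=\frac{|z|^2}{2|k|}\left|\operatorname{Im}\int\frac{d\mu(\lambda)}{\lambda+z^2}\right| .$$
As $\varepsilon\downarrow0$, the point $-z^2$ tends to $k^2$ nontangentially, and Fatou's theorem applies. ∎

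### Step 4. The Poisson inequality

For $0<\varepsilon\le1/4$, put
$$\rho(x)=\min\{(|x|-1)_+,\,1/\varepsilon\},\qquad w_\pm(z)=\sqrt\varepsilon\,e^{z\rho}v_\pm(z),$$
and
$$F(z)=\int_{\mathbb R^d}w_+(z,x)\,w_-(z,x)\,dx .$$
There is no complex conjugation in this integral, so $F$ is analytic for $\operatorname{Re}z>0$.

The norms $\|w_\pm(z)\|$ are bounded for $\varepsilon\le\operatorname{Re}z\le a$ by Lemma 3, and for $\operatorname{Re}z\ge a$ by Lemma 2. Hence (2) applies to $F$. These bounds depend on $\varepsilon$, but their size does not enter (2).

*On the line $\operatorname{Re}z=\varepsilon$*, we have $|e^{z\rho}|\le e$. Thus
$$\|w_\pm(\varepsilon+ik)\|^2\le e^2p_\varepsilon^\pm(k),\qquad|F(\varepsilon+ik)|^2\le e^4\,p_\varepsilon^+(k)\,p_\varepsilon^-(k). \tag{5}$$

*At the point $t=a+\varepsilon$*, Lemma 1 and (3) show that $w_\pm(t)\ge0$ and
$$w_+(t,x)\,w_-(t,x)\ge c_1\,\varepsilon\,|x|^{1-d}\qquad\text{for a.e. }x\text{ with }2\le|x|\le1/\varepsilon . \tag{6}$$
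Here $c_1>0$ depends only on $d$, $a$, $f$ and $B_\pm(a)$. Integration in polar coordinates gives $F(a+\varepsilon)\ge c_2>0$, with $c_2$ independent of $\varepsilon$.

Inserting these two estimates into (2), we find
$$\int\big(\log p_\varepsilon^++\log p_\varepsilon^-\big)\,d\omega\ge2\log c_2-4 .$$
Since $\log_-p\le p-\log p$ and $\int p_\varepsilon^\pm\,d\omega\le1$, it follows that
$$\int\big(\log_-p_\varepsilon^++\log_-p_\varepsilon^-\big)\,d\omega\le6-2\log c_2 .$$
Let $\varepsilon\downarrow0$. The function $\log_-$ is nonnegative and nonincreasing, so Fatou's lemma and Lemma 3 give
$$\int\log_-\Big(\frac\pi2\,|k|\,\mu_\pm'(k^2)\Big)\,d\omega(k)<\infty .$$
As $\log|k|$ is $\omega$-integrable, this is (1).

Consequently $\mu'_\pm>0$ a.e. on $[0,\infty)$. There is no a.c. spectrum in $(-\infty,0)$, because the spectrum there is countable. Theorem 1 is proved. ∎

## 3. Multiplicity: proof of Theorem 2

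We repeat Step 4 with several widely separated copies of $f$. By symmetry it suffices to treat $H_+$.

Let $N=2$ if $d=1$, and let $N\ge2$ be arbitrary if $d\ge2$. We show that the a.c. multiplicity of $H_+$ is at least $N$ a.e. on $(0,\infty)$. For $d=1$ it is at most $2$, as for every Schrödinger operator on the line. The multiplicity function then agrees with that of $-\Delta$, which proves the theorem.

**The sources.** Choose distinct unit vectors $\xi_1,\dots,\xi_N$. Choose $\delta>0$ so small that each of the relatively open sets
$$\Gamma_n=\{\xi\in\mathbb S^{d-1}:\ (\xi_n-\xi_m)\cdot\xi>\delta\ \text{ for all }m\ne n\}$$
contains $\xi_n$. Let $L>0$ be a large number, fixed below, and let $0<\varepsilon\le\min\{1/8,\,1/(2\delta L)\}$.

With $f$ and $\rho$ as in Section 2, put $f_n=f(\cdot-L\xi_n)$ and $\rho_n=\rho(\cdot-L\xi_n)$. Define $v_{\pm,n}$, $w_{\pm,n}$ and $p^\pm_{\varepsilon,n}$ from $f_n$ and $\rho_n$ as before. Translating $V$ changes neither $a$ nor $B_\pm$. So the estimates of Section 2 hold around each centre $L\xi_n$, with constants independent of $L$.

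The bounded analytic function $w_{\pm,n}$ is the Poisson integral of its values on $\operatorname{Re}z=\varepsilon$. By (5) and Lemma 3,
$$\|w_{\pm,n}(a+\varepsilon)\|^2\le\int\|w_{\pm,n}(\varepsilon+ik)\|^2\,d\omega(k)\le e^2 . \tag{7}$$

**The matrix.** Let
$$S_n=\{L\xi_n+r\xi:\ \xi\in\Gamma_n,\ 2\le r\le1/(2\varepsilon)\}.$$
For $x=L\xi_n+r\xi\in S_n$ and $m\ne n$, we have $|x-L\xi_m|\ge(x-L\xi_m)\cdot\xi\ge r+\delta L$. Since $r+\delta L\le1/\varepsilon$, it follows that $\rho_m\ge\rho_n+\delta L$ on $S_n$. Define an $N\times N$ matrix $\mathbf F(z)$ by
$$F_{mn}(z)=\varepsilon\int_{S_n}e^{2z\rho_n}v_{+,m}(z)\,v_{-,n}(z)\,dx=\int_{S_n}e^{z(\rho_n-\rho_m)}w_{+,m}(z)\,w_{-,n}(z)\,dx .$$
Its entries are analytic for $\operatorname{Re}z>0$. The second expression shows that they are bounded for $\operatorname{Re}z\ge\varepsilon$.

At $z=a+\varepsilon$, estimates (6) and (7) give
$$c_3\le F_{nn}\le e^2,\qquad|F_{mn}|\le e^{2-\delta L}\quad(m\ne n),$$
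with $c_3>0$ independent of $L$ and $\varepsilon$. Fix $L$ so large that these bounds force $|\det\mathbf F(a+\varepsilon)|\ge c_3^N/2$.

**The boundary estimate.** On the line $z=\varepsilon+ik$, put
$$P_\varepsilon=\sum_n\big(p^+_{\varepsilon,n}+p^-_{\varepsilon,n}\big),\qquad q_\varepsilon=\min_{\alpha\in\mathbb C^N,\ |\alpha|=1}\varepsilon\,\Big\|\sum_m\alpha_mv_{+,m}\Big\|^2 .$$
Then $q_\varepsilon\le P_\varepsilon$ and $\int P_\varepsilon\,d\omega\le2N$. The first expression for $F_{mn}$ and the Cauchy–Schwarz inequality give
$$\sum_n\Big|\sum_m\alpha_mF_{mn}\Big|^2\le e^4P_\varepsilon\cdot\varepsilon\,\Big\|\sum_m\alpha_mv_{+,m}\Big\|^2 .$$
So all singular values of $\mathbf F(\varepsilon+ik)$ are at most $e^2P_\varepsilon$, and the smallest is at most $e^2(P_\varepsilon q_\varepsilon)^{1/2}$. Hence
$$|\det\mathbf F(\varepsilon+ik)|^2\le e^{4N}\,q_\varepsilon\,P_\varepsilon^{2N-1}.$$

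Apply (2) to $\det\mathbf F$. Using $\log P_\varepsilon\le P_\varepsilon$ and $\log_-q_\varepsilon\le P_\varepsilon-\log q_\varepsilon$, we find that $\int\log_-q_\varepsilon\,d\omega$ stays bounded as $\varepsilon\downarrow0$. By Fatou's lemma, $\limsup_{\varepsilon\downarrow0}q_\varepsilon(k)>0$ for a.e. $k$.

**Conclusion.** Write the a.c. part of $H_+$ as multiplication by $\lambda$ in a direct integral $\int^\oplus\mathcal H_\lambda\,d\lambda$. Let $\hat f_m(\lambda)\in\mathcal H_\lambda$ represent the a.c. component of $f_m$. The spectral measure of $\sum_m\alpha_mf_m$ then has density $\|\sum_m\alpha_m\hat f_m(\lambda)\|^2_{\mathcal H_\lambda}$.

The proof of the last assertion of Lemma 3 applies to any vector in $L^2$. Apply it to $\sum_m\alpha_mf_m$ for a countable dense set of unit vectors $\alpha$, and extend to all unit vectors by continuity. For a.e. $k>0$ we obtain
$$\frac\pi2\,k\,\min_{|\alpha|=1}\Big\|\sum_m\alpha_m\hat f_m(k^2)\Big\|_{\mathcal H_{k^2}}^2\ \ge\ \limsup_{\varepsilon\downarrow0}q_\varepsilon(k)>0 .$$
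Thus $\hat f_1(\lambda),\dots,\hat f_N(\lambda)$ are linearly independent, and $\dim\mathcal H_\lambda\ge N$, for a.e. $\lambda>0$. ∎
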